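\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Herr's comparison of $\varphi$ and $\psi$ in the Lubin--Tate setting}
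\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ have degree $d$ over $\mathbb Q_p$. From the Cartier dual of a Lubin--Tate group of $L$ we construct a cohomology class of degree $d-1$. Multiplication by this class is a quasi-isomorphism from the $\varphi$-Herr complex to a twisted $\psi$-Herr complex, for families of \'etale $(\varphi,\Gamma)$-modules over any $p$-adically complete coefficient ring. The proof does not use Galois cohomology. Finiteness, Tate duality by residues and perfectness of the Iwasawa complex follow.
\end{abstract}
\maketitle

\section{Introduction}

Herr \cite{H1,H2} attached to a cyclotomic \'etale $(\varphi,\Gamma)$-module $M$ a three-term complex which computes Galois cohomology, and he used it to reprove Tate's finiteness and duality theorems. The key fact is that $\gamma-1$ is bijective on $M^{\psi=0}$, where $\gamma$ generates $\Gamma$. It implies that an explicit map from the complex formed with $\varphi$ to the complex formed with $\psi$ is a quasi-isomorphism. No Galois representation is involved, so the method also applies to the families of Emerton and Gee \cite[\S5.1]{EG}.

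Now let $L|\mathbb Q_p$ have degree $d$, ring of integers $\OO$ and prime element $\pi$. Let $\GG$ be a Lubin--Tate group for $\pi$, with coordinate $Z$. For $K|L$ finite let $\Gamma_K$ be the Galois group of the division tower of $\GG$ over $K$, and put $\tau=\chi_{\rm cyc}\chi_{\rm LT}^{-1}$. For a finitely generated $\OO$-representation $T$ of $G_K$, with $(\varphi,\Gamma_K)$-module $\mathcal D(T)$, Kupferer and Venjakob \cite{KV} proved
\begin{equation}\label{KV}
\CC_\varphi(\Gamma_K,\mathcal D(T))\cong\RG(G_K,T)\cong \CC_\psi\big(\mathcal D(T(\tau^{-1}))\big)\Lt_{\OO[[\Gamma_K]]}\OO .
\end{equation}
Here $\CC_f(\Gamma,M)$ is the total complex of $f-1$ acting on the continuous cochains $\mathrm C^\bullet(\Gamma,M)$, and $\CC_\psi(M)$ is $\psi-1\colon M\to M$ in degrees $1,2$. The second isomorphism rests on \cite{SV}, on local Tate duality and on work of Nekov\'a\v r. It does not come with a map of complexes between the outer terms, and its proof needs the representation $T$. The paper \cite{KV} ends by asking for a theory internal to $(\varphi,\Gamma)$-modules. Herr's argument cannot be copied for $d>1$: modulo $\pi$ the constant $1$ is $\Gamma$-invariant and killed by $\psi$.

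Several related results are known. Aribam and Kwatra \cite{AK} treat Galois representations over complete noetherian local rings. Pham \cite{Ph} proves, by reduction to the cyclotomic case, that the $\varphi$-Herr complex of a family over a finite type $\OO/\pi^r$-algebra is perfect and compatible with finite type base change. For $L$-analytic modules over the Robba ring, Steingart \cite{St} compares the analytic $\varphi$- and $\psi$-complexes, and M.~Schneider and Steingart \cite{SS} prove perfectness of the Iwasawa complex. For general \'etale modules with $d>1$ we know of no earlier comparison map. We construct one, with no restriction on $p$, $L$, $K$ or the coefficients.

\begin{thma}[cf.\ Theorem \ref{main}]
There are cochains $c\in \mathrm C^{d-1}(\Gamma_L,\OO[[Z]](\tau^{-1}))$ and $h\in \mathrm C^{d-2}(\Gamma_L,\OO[[Z]](\tau^{-1}))$, with $\partial c=0$ and $\partial h=(\psi-1)c$, which have the following property. Let $A$ be a $\pi$-adically complete $\OO$-algebra and $M$ a finite projective \'etale $(\varphi,\Gamma_K)$-module with coefficients in $A$. Then
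\[
\kappa\colon \CC_\varphi(\Gamma_K,M)\to\CC_\psi(\Gamma_K,M(\tau^{-1}))[d-1],\quad
(x,y)\mapsto\big(\varphi x\cup c,\ -y\cup c+(-1)^{\deg x}x\cup h\big)
\]
is a quasi-isomorphism. The same holds for $M=\mathcal D(T)$, with $T$ as above.
\end{thma}

This has the consequences familiar from the cyclotomic case.

\begin{thma}[cf.\ Theorems \ref{duality} and \ref{iwasawa}]
Let $A$ and the finite projective module $M$ be as in Theorem A.
\begin{enumerate}
\item $\CC_\varphi(\Gamma_K,M)$ is perfect over $A$, of amplitude $[0,2]$, and commutes with arbitrary base change. The pairing $(a,b)\mapsto\mathrm{res}(\kappa(a\cup b))$ gives
\[\CC_\varphi(\Gamma_K,M^*(1))[2]\cong\RHom_A(\CC_\varphi(\Gamma_K,M),A).\]
\item $\CC_\psi(M)$ is perfect over $A[[\Gamma_K]]$, and $\kappa$ induces
\[\CC_\varphi(\Gamma_K,M)\cong\CC_\psi(M(\tau^{-1}))\Lt_{A[[\Gamma_K]]}A.\]
\end{enumerate}
\end{thma}

Thus the outer terms of \eqref{KV} are identified by a formula, the identification extends to families that have no Galois representation, and Tate duality becomes a consequence.

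The idea is as follows. The limit $\PP=\varprojlim_\psi\OO[[Z]]$ is a line bundle on $\GG\times\GG^\vee$, and the dual $\GG^\vee$ has dimension $d-1$. The pair $(c,h)$ comes from the equivariant cycle class of the origin of $\GG^\vee$, with coefficients in $\PP$. We show that, modulo $\pi$, the sheaf $M\otimes\PP$ has no $\Gamma$-cohomology \emph{away from the origin} of $\GG^\vee$ (Theorem \ref{vanish}). This replaces Herr's key fact. For $d=1$ the dual is \'etale and $M^{\psi=0}$ lives away from the origin, whereas for $d>1$ it is supported at the origin.

We borrow several ideas. Limits along $\psi$ are Colmez's \cite{Co}, and $\PP$ plays the role of Mumford's biextension \cite{Mu}. Equivariant coherent classes with coefficients in a Poincar\'e bundle were used, for abelian schemes, by Kings and Sprang \cite{KS}. Inverting $\gamma-1$ by comparing it with a multiplication operator goes back to \cite{H1,CC}.

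\section{Preliminaries}

\subsection{Notation}
Let $k=\OO/\pi$ have $q$ elements. Put $n=d-1$, $\bE=k((Z))$ and $\Nm=N_{L|\mathbb Q_p}$. We identify $\Gamma_L$ with $\OO^\times$, write $\Gamma(N)=1+\pi^N\OO$, and fix an open subgroup $\Gamma\subseteq\Gamma_L$. On $\bA^+=\OO[[Z]]$ we have the operators (cf.\ \cite[\S3]{SV})
\[
\varphi f=f\circ[\pi],\qquad \gamma f=f\circ[\gamma],\qquad \varphi\psi f=\pi^{-1}\sum_{t\in\GG[\pi]}f(Z+_\GG t).
\]
They satisfy $\psi(f\varphi(g))=\psi(f)g$. For $0\ne t\in\GG[\pi]$ the residue class of $t^{q-1}/\pi$ is $-1$. Hence $\psi(Z^{q-1})$ is a unit, and $\psi$ is surjective.

\subsection{Families of Lubin--Tate $(\varphi,\Gamma)$-modules}
For a $\pi$-adically complete commutative $\OO$-algebra $A$ put $\bA_A=\varprojlim_r(A/\pi^r)((Z))$, with the limit of the $Z$-adic topologies.

\begin{defn}
A \emph{family over $A$} is a finite projective $\bA_A$-module $M$ with a continuous semilinear action of $\Gamma$ and a commuting $\varphi$-semilinear endomorphism $\varphi$ whose linearization is bijective.
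\end{defn}

Each $m\in M$ is uniquely of the form $\sum_{i=0}^{q-1}Z^i\varphi(m_i)$, and we put $\psi(m)=\sum\psi(Z^i)m_i$. The coefficient ring $\bA_{K|L}$ of \cite{KV} is finite \'etale over $\bA_\OO$. So a finite projective \'etale $(\varphi,\Gamma_K)$-module over $\bA_{K|L}\otimes_{\bA_\OO}\bA_A$, as in Theorem A, is a family for $\Gamma=\Gamma_K$. Restricting scalars changes neither $\psi$ nor, by the trace form, the dual $M^*$. The field $K$ is therefore not needed any more.

For a continuous character $\xi\colon L^\times\to\OO^\times$, the twist $M(\xi)$ is obtained by multiplying $\varphi,\psi,\gamma$ by $\xi(\pi),\xi(\pi)^{-1},\xi(\gamma)$. The Galois characters $\chi_{\rm LT}$ and $\tau$ correspond to
\[
\chi(\pi)=1,\quad\chi(\gamma)=\gamma,\qquad \tau(\pi)=\Nm(\pi)/q,\quad\tau(\gamma)=\Nm(\gamma)/\gamma ,
\]
and we put $M(1)=M(\chi\tau)$.

Suppose that $\pi$ is nilpotent in $A$. For an $A$-module $B$ put $M_B=M\otimes_{\bA_A}B((Z))$; this is exact in $B$. Choose a finitely generated $A[[Z]]$-submodule $M^+$ which spans $M$. By continuity an open subgroup preserves it, so we may enlarge it to be $\Gamma$-stable. Put $v(m)=\sup\{a\in\ZZ: m\in Z^aM^+\}$.

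\begin{lem}\label{est}
There is a constant $C>0$ such that the following hold for all $m=\sum Z^i\varphi(m_i)\in M$.
\begin{enumerate}
\item $v(\varphi m)\ge qv(m)-C$ and $v(m_i)\ge v(m)/q-C$.
\item If $\pi A=0$, $N$ is large and $\gamma\in\Gamma(N)$, then $v((\gamma-1)m)\ge v(m)+q^N-C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the binomial theorem the powers $(\varphi(Z)/Z^q)^a$, $a\in\ZZ$, have bounded pole order. Since $M$ is \'etale, $M^+$ is commensurable with $A[[Z]]\varphi(M^+)=\bigoplus_i Z^i\varphi(M^+)$. Hence $\bigoplus_i Z^i\varphi(Z^aM^+)$ lies between $Z^{qa+C'}M^+$ and $Z^{qa-C'}M^+$, with $C'$ independent of $a$.

(2) We have $\gamma Z\equiv Z \bmod Z^{q^N}$, so $\gamma-1$ raises valuations on $A((Z))$ by at least $q^N-1$. Let $x_i$ be generators of $M^+$, write $x_i=\sum_j b_{ij}\varphi(x_j)$, and put $\mu=\min_i v((\gamma-1)x_i)$. From
\[
(\gamma-1)x_i=\sum_j\big((\gamma b_{ij}-b_{ij})\varphi(x_j)+\gamma(b_{ij})\varphi((\gamma-1)x_j)\big)
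\]
we get $\mu\ge\min(q^N,q\mu)-C''$ for a constant $C''>0$. By continuity $\mu>C''$ for large $N$. Then $\mu\ge q^N-C''$, which gives the claim. (Compare \cite{BR} for estimates of this kind.)
\end{proof}

\subsection{Herr complexes}
We write $\CC^i_f(\Gamma,W)=\mathrm C^i(\Gamma,W)\oplus \mathrm C^{i-1}(\Gamma,W)$, with differential $(x,y)\mapsto(\partial x,(f-1)x-\partial y)$ and cohomology $H^i_f(\Gamma,W)$. Shifts leave the sign of the differential unchanged. For $(x,y)$ of degree $i$ put
\begin{align}
(x,y)\cup(x',y')&=(x\cup x',\ y\cup\varphi x'+(-1)^ix\cup y'),\label{cup}\\
(x,y)\cdot(x',y')&=(\varphi x\cup x',\ -y\cup x'+(-1)^ix\cup y').\label{dot}
\end{align}
The first product pairs two $\varphi$-complexes. The second maps $\CC_\varphi(\Gamma,M)\times\CC_\psi(\Gamma,M')$ to $\CC_\psi(\Gamma,M\otimes M')$. Expanding, and using $\psi(\varphi m\otimes m')=m\otimes\psi m'$, one sees that both satisfy the Leibniz rule and that $(a\cup a')\cdot a''=a\cdot(a'\cdot a'')$.

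Write $\Gamma_L=\mu(L)\times\ZZ_p^d$ and put $\Gamma^0=\Gamma\cap(\mu(L)\times\ZZ^d)$. Then $\Gamma^0=\Delta\times\prod_{i=1}^d\gamma_i^{\ZZ}$ and $\Gamma=\Delta\times\prod_{i=1}^d\gamma_i^{\ZZ_p}$, with $\Delta$ finite.

\begin{lem}\label{disc}
Let $W$ be the limit of a sequence of surjections of discrete $p$-primary $\Gamma$-modules. Then restriction from continuous cochains on $\Gamma$ to arbitrary cochains on $\Gamma^0$, with values in $W$, is a quasi-isomorphism.
\end{lem}
\begin{proof}
For finite $W$ the Hochschild--Serre spectral sequence reduces this to the case $\ZZ\subset\ZZ_p$. Both cohomology theories commute with filtered unions, which gives the discrete case. The general case follows from the Milnor sequences.
\end{proof}

The lemma applies to $M$, to $M_B$ and to the module $\PP$ below. In proofs we therefore compute with $\Gamma^0$, so that $\CC_f(\Gamma,-)$ is exact. If $\Phi$ is a bijective operator, then $\CC_\Phi(\Gamma,-)$ computes the cohomology of the discrete group $\Sigma=\Gamma^0\times\Phi^\ZZ$, and \eqref{cup} computes its cup product.

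\section{The fundamental class}

In this section and the next we assume $d\ge2$.

\subsection{The Cartier dual}
Let $S_j=\Hom_\OO(\bA^+/\varphi^j(Z),\OO)$ be the affine algebra of the Cartier dual of $\GG[\pi^j]$. Over $\bar L$ it is the group algebra of $\GG[\pi^j]$, with basis the evaluations $\delta_t$. The maps $[\pi]\colon\GG[\pi^{j+1}]\to\GG[\pi^j]$ give surjections $S_{j+1}\to S_j$, and $S=\varprojlim S_j$ is the coordinate ring of the dual $p$-divisible group $\GG^\vee$. An element $a\in\OO$ acts on $S$ by the ring endomorphism $[a]\colon\delta_t\mapsto\delta_{[a]t}$. Let $J$ be the augmentation ideal and $J_j=[\pi^j](J)S$, so that $S_j=S/J_j$. Put
\[\lambda_j=q^{\lfloor j/n\rfloor}.\]

\begin{lem}\label{dual}\leavevmode
\begin{enumerate}
\item $S=\OO[[Y_1,\dots,Y_n]]$ with $J=(Y_1,\dots,Y_n)$.
\item For $a\neq0$ the determinant of $[a]$ on $J/J^2$ is $\Nm(a)/a$.
\item $[q/\pi]$ is the $q$-th power map on $S/\pi$. Hence $[\pi]$ is a homeomorphism of $\Spec S/\pi$, and modulo $\pi$ we have $J_j\subseteq(Y_1^{\lambda_j},\dots,Y_n^{\lambda_j})$, with equality if $n\mid j$.
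\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $\GG_k$ is connected of dimension $1$ and height $d>1$, so it has no multiplicative part. Thus $\GG^\vee$ is connected. By \cite[Prop.\ 1 and 3]{Ta} it is a formal Lie group of dimension $d-1$.

(2) By the Hodge--Tate decomposition \cite[\S4]{Ta}, $T_p\GG\otimes\Cp$ is $\OO$-equivariantly the sum of $(J/J^2)\otimes\Cp$ and $\mathrm{Lie}(\GG)\otimes\Cp(1)$. Take determinants.

(3) On $\GG_k$ the $q$-Frobenius is $[\pi]$, so the $q$-Verschiebung is $[q/\pi]$. Cartier duality exchanges Frobenius and Verschiebung. The rest follows because $q/\pi\in\pi^n\OO^\times$.
\end{proof}

\subsection{The Poincar\'e module}
The ring $S_j$ acts on $\bA^+$ by translation, $\delta_t*f=f(Z+_\GG t)$, and this action is $\varphi^j(\bA^+)$-linear. If $s\in S_{j+1}$ has image $\bar s\in S_j$, then $\psi(s*f)=\bar s*\psi f$, as one checks on the $\delta_t$. Hence
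\[
\PP=\{(x_j)_{j\ge0}: x_j\in\bA^+,\ \psi x_{j+1}=x_j\}
\]
is a module over $R=\bA^+\widehat\otimes_\OO S=\OO[[Z,Y_1,\dots,Y_n]]$, by $((f\otimes s)x)_j=\varphi^j(f)(s*x_j)$. We write $\pr_j(x)=x_j$. The group $\Gamma_L$ and the operator $\psi$ act componentwise. The latter is bijective, and its inverse is the shift $(\Phi x)_j=x_{j+1}$. The definitions give
\begin{equation}\label{semi}
\gamma((f\otimes s)x)=(\gamma f\otimes[\gamma^{-1}]s)\gamma x,\qquad
\Phi((f\otimes[\pi]s)x)=(\varphi f\otimes s)\Phi x .
\end{equation}
In twists, $\Phi$ is treated like $\varphi$. Since $\psi$ is surjective on $\bA^+$, we can fix $e\in\PP$ with $e_0=1$.

\begin{prop}\label{free}
$\PP$ is a free $R$-module with basis $e$, and $\pr_j$ induces $\PP/J_j\PP\cong\bA^+$.
\end{prop}
\begin{proof}
It suffices to show that $\bA^+\otimes S_j\to\bA^+$, $f\otimes s\mapsto\varphi^j(f)(s*e_j)$, is bijective. Both sides are free of rank $q^j$ over $\bA^+$. So it suffices that the reduction $S_j/\pi\to k[Z]/Z^{q^j}$, $s\mapsto s*e_j$, is injective.

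The element $\nu_j=\pi^{-j}\sum_{t\in\GG[\pi^j]}\delta_t$ is the functional $f\mapsto(\psi^jf)(0)$, so it lies in $S_j$. It is killed by $J$, and $\nu_j*e_j=\varphi^j\psi^je_j=1$. The ring $S_j/\pi$ is a local artinian complete intersection, so its socle is a line. This line is spanned by $\nu_j$. The kernel is an ideal which misses the socle, hence it is zero.
\end{proof}

\subsection{The class of the origin}
The module $\PP_r=\PP/\pi^r$ defines a quasi-coherent sheaf on $\Spec S/\pi^r$. By \eqref{semi} and Lemma \ref{dual}(3), this is an equivariant sheaf of $\OO$-modules for $\Sigma_L=\Gamma_L^0\times\Phi^\ZZ$. We use Godement resolutions, so that the cohomology of an equivariant sheaf is given by a complex with a group action.

Since $Y_1,\dots,Y_n$ is a regular sequence on $\PP_r$, the cohomology with support in the closed point is concentrated in degree $n$. There it is
\[
H^n_J(\PP_r)=\bigoplus_{\alpha\in\ZZ_{\ge0}^n}(\bA^+/\pi^r)\,\epsilon_\alpha,\qquad \epsilon_\alpha=\Big[\frac{e}{Y_1^{\alpha_1+1}\cdots Y_n^{\alpha_n+1}}\Big].
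\]
Forgetting supports gives a morphism
\begin{equation}\label{edge}
H^n_J(\PP_r)[-n]\longrightarrow\PP_r
\end{equation}
in the derived category of $\Sigma_L$-modules.

\begin{lem}\label{inv}
The element $\epsilon_0\in H^n_J(\PP_r)(\tau^{-1})$ is $\Sigma_L$-invariant.
\end{lem}
\begin{proof}
For a system of parameters $y=(y_1,\dots,y_n)$ let $[x/y]$ be the \v Cech class of $x/y_1\cdots y_n$. It depends only on $x$ modulo $(y)$. If $y=DY$ for a matrix $D$ over $S$, the usual transformation rule gives $\epsilon_0=[\det(D)e/y]$.

Take $y=[\gamma^{-1}]Y$. Then $\gamma\epsilon_0=[\gamma e/y]$. We have $\pr_0(\gamma e)=1$, and $\pr_0(\det(D)e)=\tau(\gamma)^{-1}$ by Lemma \ref{dual}(2). So $\gamma\epsilon_0=\tau(\gamma)\epsilon_0$ by Proposition \ref{free}.

Take $y=[\pi]Y$. Then $\psi\epsilon_0=[\psi e/y]$ and $\pr_1(\psi e)=1$. By Cramer's rule the image of $\det D$ in $S_1$ is killed by $J$, so it is a multiple of $\nu_1$. The augmentations of $\det D$ and $\nu_1$ are $\Nm(\pi)/\pi$ and $q/\pi$. So this image is $\tau(\pi)\nu_1$, and $\pr_1(\det(D)e)=\tau(\pi)$. Hence $\epsilon_0=\tau(\pi)\psi\epsilon_0$, that is, $\Phi\epsilon_0=\tau(\pi)\epsilon_0$.
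\end{proof}

Applying \eqref{edge} to $\epsilon_0$ gives compatible classes in $H^n(\Sigma_L,\PP_r(\tau^{-1}))$. The cohomology groups of these modules are compact, so $\varprojlim^1$ vanishes and we can pass to the limit.

\begin{defn}\label{fund}
The \emph{fundamental class} is the resulting element $\mathfrak z\in H^n_\Phi(\Gamma_L,\PP(\tau^{-1}))$. Using Lemma \ref{disc}, represent it by a continuous cocycle $(x',y')$, and put
\[c=\pr_0(\Phi x'),\qquad h=-\pr_0(y').\]
Then $\partial c=0$ and $\partial h=(\psi-1)c$. For $d=1$ we put $c=1$ and $h=0$. The same relations hold in that case, because $\psi(1)=p/\pi=\tau(\pi)^{-1}$ in $\bA^+$.
\end{defn}

For example, if $d=2$, then $\pm\mathfrak z$ is represented by the differential of $e/Y_1$, computed in the $\pi$-adic completion of $\PP[1/Y_1](\tau^{-1})$.

\section{Cohomology away from the origin}

\subsection{The action of $\Gamma$ on the Poincar\'e module}
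Define $u_\gamma\in R^\times$ by $\gamma e=u_\gamma e$. We need to bound $u_\gamma-1$ away from zero. Fix a generator $t=(t_j)$ of the Tate module of $\GG$, with $t_j\in\GG[\pi^j]$. The elements $\delta_{at}=(\delta_{[a]t_j})_j\in\OO_{\Cp}[[Y]]$, for $a\in\OO$, are the characters $\GG^\vee\to\widehat{\mathbb G}_m$ over $\OO_{\Cp}$.

\begin{lem}\label{weil}
If $\gamma=1+\pi^Na$, then $u_\gamma(t_N,Y)\equiv\delta_{at}$ modulo $J_N\OO_{\Cp}[[Y]]$.
\end{lem}
\begin{proof}
By Proposition \ref{free}, the specialization of $\PP/J_N\PP$ at $Z=t_N$ is the ring of functions on the fibre $[\pi^N]^{-1}(t_N)$, and it is free over $S_N\otimes\OO_{\Cp}$ with basis $e$. On this fibre $[\gamma]x=x+_\GG[a]t_N$. So $\gamma$ acts as $\delta_{[a]t_N}$.
\end{proof}

Let $v_\pi$ be the valuation of $\Cp$ with $v_\pi(\pi)=1$, and $v$ that of $\bar\bE$ with $v(Z)=1$. The valuation of a tuple is the minimum of the valuations of its entries.

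\begin{lem}\label{char0}
There is a constant $C_1$ such that for every $\ZZ_p$-basis $a_1,\dots,a_d$ of $\OO$ and every $y\in\Cp^n$ with $0<v_\pi(y)<1$ we have
\[\min_i v_\pi(\delta_{a_it}(y)-1)\le C_1\,v_\pi(y)^{n/d}.\]
\end{lem}
\begin{proof}
The left side equals $\min_{a\in\OO}v_\pi(\delta_{at}(y)-1)$, so we may fix the basis. By \cite[Prop.\ 11]{Ta} the map $\GG^\vee(\OO_{\Cp})\to\Hom(T_p\GG,1+\mathfrak m_{\Cp})$ is injective. So the only common zero of the functions $\delta_{a_it}-1$ is $0$. The region $p^{-d}\le v_\pi(y)\le1$ is a finite union of affinoids, and on each of them these functions generate the unit ideal. Hence the left side is bounded on this region by an integer $C_0$.

Given $y$, choose $r\ge0$ with $p^{-d}\le p^{dr}v_\pi(y)<1$. By Lemma \ref{dual}(3), $v_\pi([p^{nr}]y)=p^{dr}v_\pi(y)$. So for some $i$ the element $z=\delta_{a_it}(y)$ satisfies $v_\pi(z^{p^{nr}}-1)\le C_0$. The numbers $w_j=v_\pi(z^{p^j}-1)$ satisfy $w_{j+1}\ge\min(pw_j,w_j+1)$. As $w_{nr}\le C_0$, we have $w_{j+1}\ge pw_j$ for all but at most $C_0$ of the indices $j<nr$. Therefore $w_0\le C_0p^{C_0}p^{-nr}$. Finally $p^{-nr}\le(p^dv_\pi(y))^{n/d}$.
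\end{proof}

\begin{prop}\label{key}
Let $b\ge1$, and let $N$ be large in terms of $b$. Put $g_i=1+\pi^Na_i$ for a $\ZZ_p$-basis $a_i$ of $\OO$. For every $y\in\bar\bE^n$ with $1/b\le v(y)\le b$ we have
\[\min_i v(u_{g_i}(Z,y)-1)\le C_1b\,q^{N/d}.\]
\end{prop}
\begin{proof}
Embed $\bar\bE$ into $\Cp^\flat$ so that $Z\mapsto(t_j)_j\in\OO_{\Cp^\flat}=\varprojlim_{x\mapsto x^q}\OO_{\Cp}/\pi$. Put $d_N=q^{N-1}(q-1)$. The $N$-th projection is a $k$-algebra map which sends $Z$ to $t_N$. It divides valuations less than $d_N$ by $d_N$ and kills all other elements.

Lift the image of $y$ to $\tilde y\in\OO_{\Cp}^n$. Then $v_\pi(\tilde y)=v(y)/d_N<1$. By Lemmas \ref{weil} and \ref{dual}(3), the image of $u_{g_i}(Z,y)$ agrees with $\delta_{a_it}(\tilde y)$ up to an error of valuation at least $\min(1,\lambda_N/(bd_N))$. By Lemma \ref{char0}, some $\delta_{a_it}(\tilde y)-1$ has valuation at most
\[C_1(b/d_N)^{n/d}\le C_1b\,q^{N/d}/d_N.\]
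Since $1/d<1/n$, this is less than the valuation of the error for large $N$.
\end{proof}

\subsection{The vanishing theorem}\label{sheaf}
Let $A$ be a $k$-algebra and $M$ a family over $A$. Then $(M,v)$ is a Banach space over $\bE$. Put $\bar R=R/\pi$, and let $X=\{Z\ne0\}\subset\mathrm{Spa}(\bar R,\bar R)$. This is the open unit polydisc over $\bE$ with coordinates $Y_l$. Let $X^*=X\setminus\{0\}$. For open affinoids $U\subset X$ put
\[
\PP(U)=\mathscr O(U)\otimes_R\PP,\qquad\MM(U)=M\widehat\otimes_\bE\PP(U).
\]
As $\bE$ is discretely valued, $M$ has an orthonormal basis, so $M\widehat\otimes_\bE-$ preserves exact sequences of Banach spaces. By Tate's acyclicity theorem, $\MM$ is a sheaf with no higher cohomology on affinoids. The group $\Gamma$ acts on it diagonally.

Consider the finite endomorphisms $F=\varphi\otimes1$ and $G=1\otimes[\pi]$ of $R$. They commute, and on $\bar R$ the product $FG^n$ is the $q$-Frobenius up to an automorphism. So they induce homeomorphisms of $X$. By \eqref{semi}, $\Phi$ extends to $\varphi$-semilinear topological isomorphisms
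\[
\PP(G^{-1}U)=\mathscr O(U)\otimes_{R,G}\PP\longrightarrow\mathscr O(U)\otimes_{R,F}\PP=\PP(F^{-1}U).
\]
Since $\bE\otimes_{\varphi,\bE}M\cong M$, the maps $\varphi\otimes\Phi\colon\MM(G^{-1}U)\to\MM(F^{-1}U)$ are topological isomorphisms too. We denote them by $\Phi$ and their inverses by $\psi$. Thus $\MM$ is a $\Sigma$-equivariant sheaf.

\begin{thm}\label{vanish}
We have $\RG(\Gamma^0,\RG(X^*,\MM))=0$.
\end{thm}
\begin{proof}
The space $X^*$ is the increasing union of the $\Gamma$-stable quasi-compact open sets
\[
W_b=\{|Y_l|^b\le|Z|\text{ for all }l,\ \ |Y_l|\ge|Z|^b\text{ for some }l\},\qquad b=1,2,\dots
\]
By the Milnor sequence it suffices to treat one $W_b$. By Hochschild--Serre we may replace $\Gamma^0$ by $\Gamma'=\Gamma^0\cap\Gamma(N)$ for any $N$. Put
\[
\eta=\max(b,\lceil C_1bq^{N/d}\rceil),\qquad w=\lfloor\lambda_N/b\rfloor .
\]
Choose $N$ so large that $\Gamma(N)\subseteq\Gamma$, that Lemma \ref{est}(2) and Proposition \ref{key} apply, and that $w>2\eta+C$. This is possible because $1/n>1/d$. By density we can take the elements $g_i$ of Proposition \ref{key} in $\Gamma'$.

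Inside the closed polydisc $\{\max_l|Y_l|^b\le|Z|\}$ consider the rational subsets
\[
U_{l,i}=\{|Y_l|\ge|Z|^b,\ \ |u_{g_i}-1|\ge|Z|^\eta\}.
\]
By Proposition \ref{key} their union has the same classical points as $W_b$. Both sets are quasi-compact and open, so they are equal. Let $U$ be an intersection of some of these sets, with $U\subseteq U_{l,i}$. We claim that $U$ is $\Gamma'$-stable and that $g_i-1$ is bijective on $\MM(U)$. Since $g_i$ acts trivially on the cohomology of the abelian group $\Gamma'$, the claim gives $H^*(\Gamma',\MM(U))=0$. The \v Cech spectral sequence then finishes the proof.

Let $\mathscr O_0\subset\mathscr O(U)$ be the ring of definition topologically generated over $k[[Z]]$ by all $Y_{l'}$ and $Y_{l'}^b/Z$, and by those fractions $Z^b/Y_{l'}$ and $Z^\eta/(u_{g_{i'}}-1)$ which define $U$. It contains the image of $\bar R$. Each generator has the form $r/r'$ with $r,r'\in\bar R$ and $Z^\eta\in r'\mathscr O_0$.

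An element $\gamma\in\Gamma(N)$ acts trivially on $\bar R/(Z^{q^N},J_N)$. By Lemma \ref{dual}(3) it follows that $(\gamma-1)\bar R\subseteq Z^w\mathscr O_0$. Hence $\gamma(r')/r'\in1+Z^{w-\eta}\mathscr O_0$ and $\gamma(r)/\gamma(r')-r/r'\in Z^{w-\eta}\mathscr O_0$. Also $\gamma(Z)/Z\in1+Z^{w-1}\mathscr O_0$. So $U$ is $\Gamma(N)$-stable, and $\gamma-1$ has operator norm at most $|Z|^{w-\eta}$ on $\mathscr O(U)$, for the norm with unit ball $\mathscr O_0$.

Identify $\MM(U)$ with $M\widehat\otimes\mathscr O(U)$ by means of $e$. Then $g_i$ acts as $u_{g_i}g_i'$, where $g_i'$ is the diagonal action. By Lemma \ref{est}(2) and the above, $\|g_i'-1\|\le|Z|^{w-\eta-C}$. In
\[
g_i-1=(u_{g_i}-1)+u_{g_i}(g_i'-1)
\]
the first summand has an inverse of norm at most $|Z|^{-\eta}$. As $w-2\eta-C>0$, a geometric series inverts $g_i-1$.
\end{proof}

\section{Comparison of the Herr complexes}

\subsection{From $\varphi$ to $\psi$}
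We allow $d=1$ again. Let $\kappa(a)=a\cdot(c,h)$, with the product \eqref{dot} and the cocycle of Definition \ref{fund}.

\begin{thm}\label{main}
Let $M$ be a family over a $\pi$-adically complete $\OO$-algebra $A$, or a finitely generated \'etale $(\varphi,\Gamma)$-module over $\bA_\OO$. Then
\[\kappa\colon\CC_\varphi(\Gamma,M)\to\CC_\psi(\Gamma,M(\tau^{-1}))[n]\]
is a quasi-isomorphism.
\end{thm}
\begin{proof}
\textbf{Step 1: Reduction to $\pi A=0$.}
A finitely generated \'etale module over $\bA_\OO$ is a successive extension of families over $k$ and $\OO$. So let $M$ be a family. By the Milnor sequence we may assume that $\pi$ is nilpotent in $A$. The map $\kappa$ is defined for each $M_B$, functorially in $B$. Filtering $A$ by the ideals $\pi^iA$, we are reduced to $M_B$ with $\pi B=0$. This is a direct summand of the base change of $M$ to the square-zero extension $A/\pi\oplus B$. So we may assume that $A$ is a $k$-algebra.

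\textbf{Step 2: The case $d=1$.}
This is the classical argument. Here $\kappa$ is injective with cokernel $\mathrm C^\bullet(\Gamma^0,M/\varphi M)$. As $A$ is a direct summand of $A\otimes_k\bar k$, we may assume that $A$ is a $\bar k$-algebra. Over $\bar k$ there is a coordinate $T$ with $[a]T=(1+T)^a-1$, and $M/\varphi M=\bigoplus_{i=1}^{p-1}(1+T)^i\varphi M$. Let $\gamma=1+\pi^Na\in\Gamma^0$ with $a$ a unit. On the $i$-th summand, identified with $M$, it acts as $(1+T)^{i\pi^{N-1}a}\gamma$. The series $(1+T)^{i\pi^{N-1}a}-1$ has valuation $p^{N-1}$. By Lemma \ref{est}(2), $\gamma-1$ is therefore bijective on $M/\varphi M$ for large $N$, and the cokernel is acyclic.

From now on $d\ge2$, and we use the notation of \S\ref{sheaf}.

\textbf{Step 3: Cohomology with support in the origin.}
For $I\subseteq\{1,\dots,n\}$ let $X_I\subseteq X$ be the locus where $Y_l\neq0$ for all $l\in I$. It is an increasing union of affinoid polyannuli whose restriction maps have dense image. So $\MM$ is acyclic on it, by the Mittag-Leffler theorem. Its sections are the series $\sum m_\alpha Y^\alpha e$ with $\alpha_l\ge0$ for $l\notin I$, such that $v(m_\alpha)+\sum r_l\alpha_l\to\infty$ for all $r_1,\dots,r_n>0$.

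The \v Cech complex with terms $\bigoplus_{|I|=i}\MM(X_I)$ computes $\RG_{\{0\}}(X,\MM)$. It splits according to the set $\{l:\alpha_l<0\}$, and each summand is acyclic unless this set is $\{1,\dots,n\}$. Thus $\RG_{\{0\}}(X,\MM)=Q[-n]$ with
\[
Q=\Big\{\sum_{\alpha\in\ZZ_{\ge0}^n}m_\alpha\epsilon_\alpha:\ m_\alpha\in M,\ v(m_\alpha)-r|\alpha|\to\infty\text{ for all }r>0\Big\}.
\]
The \v Cech complexes of countable acyclic coverings consist of Fr\'echet spaces. By the open mapping theorem, refinement maps between them induce homeomorphisms on cohomology. Apply this to the covering $(X_{\{l\}})_l$ of $X^*$, its translate under $\Phi$, and a common affinoid refinement. It follows that $\Phi$ is continuous on $Q$.

\textbf{Step 4: Splitting $\kappa$ into three maps.}
Let $\pr\colon\MM(X)\to M$ take a series to its constant coefficient, so that $\pr(m\otimes x)=x_0m$ for $x\in\PP$. For $m=\sum Z^i\varphi(m_i)$ we have
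\begin{equation}\label{psiM}
\psi(m\otimes x)=\sum_i m_i\otimes\psi(Z^ix).
\end{equation}
By continuity $\pr$ therefore commutes with $\psi$. So $\rho(x,y)=(\pr\,\Phi x,-\pr\,y)$ is a map from the $\Phi$-complex of $\MM(X)(\tau^{-1})$ to the $\psi$-complex of $M(\tau^{-1})$. Comparing \eqref{cup} with \eqref{dot} gives $\kappa(a)=\rho(a\cup\mathfrak z)$.

Put $M_\infty=\varinjlim_\varphi M$, which is a $\Sigma$-module. Let $\sigma\colon X\to\Spec S/\pi$ be the natural map. It is $\Sigma$-equivariant, and $\{0\}$ is the preimage of the closed point. As $\Phi$ is bijective on $\PP_1$ and on $\MM$, multiplication extends to an equivariant map of sheaves $M_\infty\otimes_k\sigma^{-1}\PP_1\to\MM$. Forgetting supports is functorial, so we get a commutative square in the derived category of $\Sigma$-modules
\[
\begin{array}{ccc}
M_\infty\otimes_kH^n_J(\PP_1)[-n]&\longrightarrow&M_\infty\otimes_k\PP_1\\
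\downarrow&&\downarrow\\
Q[-n]&\longrightarrow&\MM(X).
\end{array}
\]
By the definition of $\mathfrak z$, the map $H^i(\kappa)$ is therefore, up to sign, the composite
\[
H^i_\varphi(\Gamma,M)\xrightarrow{m\mapsto m\epsilon_0}H^i(\Sigma,Q(\tau^{-1}))\to H^{i+n}(\Sigma,\MM(X)(\tau^{-1}))\xrightarrow{\ \rho\ }H^{i+n}_\psi(\Gamma,M(\tau^{-1})).
\]
The cone of $Q[-n]\to\MM(X)$ is $\RG(X^*,\MM)$. So the middle map is bijective, by Theorem \ref{vanish} applied to $M(\tau^{-1})$.

For the other two maps we use the following remark. If $f$ is a continuous additive operator on a Fr\'echet space over $\bE$ and $f^jx\to0$ for every $x$, then $f-1$ is bijective. The hypothesis is unaffected by twisting.

\textbf{Step 5: The first map is bijective.}
By Lemma \ref{inv}, $M\to Q(\tau^{-1})$ is an equivariant injection. It suffices to show that $\Phi^jx\to0$ in $Q/M\epsilon_0$. The topology of this space is given by the valuations $w_r(x)=\min_{\alpha\ne0}(v(m_\alpha)-r|\alpha|)$.

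The part of $H^n_J(\PP_1)$ killed by $J^b$ is spanned by the $\epsilon_\beta$ with $|\beta|<b$. By \eqref{semi} we have $s\Phi^j\epsilon_\alpha=\Phi^j([\pi^j](s)\epsilon_\alpha)$, and $[\pi^j](J^b)\subseteq J^{b\lambda_j}$ modulo $\pi$. Hence
\[
\Phi^j\epsilon_\alpha\in\sum_{|\beta|\le|\alpha|/\lambda_j}k[[Z]]\,\epsilon_\beta .
\]
Now $\Phi^jx=\sum\varphi^j(m_\alpha)\Phi^j\epsilon_\alpha$, and the terms with $|\alpha|<\lambda_j$ lie in $M\epsilon_0$. For large $j$ the remaining terms have $v(m_\alpha)\ge C$, so $v(\varphi^jm_\alpha)\ge v(m_\alpha)$ by Lemma \ref{est}(1). Therefore
\[w_r(\Phi^jx)\ge\min_{|\alpha|\ge\lambda_j}(v(m_\alpha)-r|\alpha|)\to\infty.\]

\textbf{Step 6: The last map is bijective.}
The map $(x,y)\mapsto(\Phi x,-y)$ is an isomorphism from the $\Phi$-complex to the $\psi$-complex of $\MM(X)(\tau^{-1})$, and $\pr$ is surjective. So it suffices to show that $\psi^jx\to0$ for $x=\sum_{\alpha\ne0}m_\alpha Y^\alpha e\in\ker(\pr)$. The topology is given by the valuations $v_r(x)=\min_\alpha(v(m_\alpha)+r|\alpha|)$, $r>0$.

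Iterating \eqref{psiM} and Lemma \ref{est}(1) gives $v_r(\psi^j(m\otimes e))\ge\min(v(m),0)-2C$. Moreover $\psi^j(m\otimes Y^\alpha e)=[\pi^j](Y^\alpha)\,\psi^j(m\otimes e)$, and $[\pi^j](Y^\alpha)\in J^{\lambda_j|\alpha|}$ modulo $\pi$. For $\alpha\neq0$ we have $\lambda_j|\alpha|\ge|\alpha|+\lambda_j-1$. Hence
\[
v_r(\psi^jx)\ge\min(v_r(x),0)-2C+r(\lambda_j-1)\to\infty .\qedhere
\]
\end{proof}

\subsection{Finiteness and duality}
The finite group $\Delta$ acts faithfully on $\bE$, so there is $\theta\in\bA_\OO$ with $\sum_{g\in\Delta}g\theta=1$. Hence $M$ and $M_B$ have no higher $\Delta$-homology or $\Delta$-cohomology. Moreover $M^\Delta$ is a topological direct summand of $M$, and $m\mapsto\theta m$ inverts the norm map $M_\Delta\to M^\Delta$. In particular $\CC_f(\Gamma,M)$ is naturally quasi-isomorphic to the Koszul complex $\mathcal K_f(M)$ of $\gamma_1-1,\dots,\gamma_d-1,f-1$ on $M^\Delta$, placed in degrees $0,\dots,d+1$.

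The functional $x\mapsto\mathrm{Res}_{Z=0}(x\,d\log_\GG)$ on $\bA_A(\chi)$ is invariant under $\Gamma$ and $\psi$ \cite[\S3]{SV}. Composing it with the inverse of the norm, we define
\[
\mathrm{res}\colon\mathcal K_\psi(\bA_A(\chi))\to A[-d-1],\qquad x\mapsto\mathrm{Res}_{Z=0}(\theta x\,d\log_\GG).
\]

\begin{prop}\label{formal}
Let $\pi$ be nilpotent in $A$, and let $B$ be an $A$-module. Then the maps
\[
\CC_\varphi(\Gamma,M)\Lt_AB\to\CC_\varphi(\Gamma,M_B),\qquad
\CC_\psi(\Gamma,M^*(\chi)_B)[d+1]\to\RHom_A(\CC_\varphi(\Gamma,M),B)
\]
are isomorphisms. Here the second is induced by \eqref{dot} and $\mathrm{res}$.
\end{prop}
\begin{proof}
Give $B$ the discrete topology. Then $M_B=M\widehat\otimes_AB$, and the residue pairing identifies $M^*(\chi)_B$ with $\Hom_A^{\rm cts}(M,B)$. Indeed, both statements are clear for free $\bA_A$-modules and pass to direct summands. The pairing is $\Gamma$-invariant and makes $\psi$ the transpose of $\varphi$. By Poincar\'e duality for $\ZZ^d$, which is the self-duality of the Koszul complex, we get
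\[
\mathcal K_\varphi(M_B)=\mathcal K_\varphi(M)\widehat\otimes B,\qquad
\mathcal K_\psi(M^*(\chi)_B)[d+1]\cong\Hom^{\rm cts}_A(\mathcal K_\varphi(M),B).
\]
The complex $\mathcal K_\varphi(M)$ is an iterated cone of copies of $D=[M^\Delta\xrightarrow{\varphi-1}M^\Delta]$. So it suffices to show that $D\Lt B\to D\widehat\otimes B$ and $\Hom^{\rm cts}(D,B)\to\RHom(D,B)$ are isomorphisms. This holds if $D$ is continuously homotopy equivalent to a two-term complex of discrete free $A$-modules.

Write $M^\Delta$ as a topological direct summand of $P=A((Z))^r$, and extend $\varphi$ by zero on the complement. This adds a contractible complex to $D$, and an estimate $v(\varphi x)\ge qv(x)-C'$ still holds. For large $a$ the operator $\varphi-1$ is then a topological automorphism of $P^+=Z^aA[[Z]]^r$. As $P^+$ is a topological direct summand of $P$, the complex $D$ is homotopy equivalent to $[P/P^+\to P/P^+]$, as required.
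\end{proof}

We use two standard facts \cite[Tags 07LU and 0CQG]{Stacks}.
\begin{itemize}
\item[(P1)] Perfectness of a complex can be tested modulo a nilpotent ideal.
\item[(P2)] Let $(A_r)$ be a sequence of rings whose transition maps are surjective with nilpotent kernel. Let $(D_r)$ be a system of perfect complexes with $D_{r+1}\Lt A_r\cong D_r$. Then $\mathbf R\varprojlim D_r$ is perfect over $\varprojlim A_r$, and its base change to $A_r$ is $D_r$.
\end{itemize}

\begin{thm}\label{duality}
Let $M$ be a family over $A$. Then $\CC_\varphi(\Gamma,M)$ is perfect of amplitude $[0,2]$, and it commutes with base change to any $\pi$-adically complete $A$-algebra. The pairing $(a,b)\mapsto\mathrm{res}(\kappa(a\cup b))$ induces
\[\CC_\varphi(\Gamma,M^*(1))[2]\cong\RHom_A(\CC_\varphi(\Gamma,M),A).\]
\end{thm}
\begin{proof}
Assume first that $\pi$ is nilpotent. Put $D=\CC_\varphi(\Gamma,M)$ and $D'=\CC_\varphi(\Gamma,M^*(1))[2]$. The pairing gives a natural map
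\[D'\Lt_AB\to\RHom_A(D,B)\]
for every complex $B$. We have $\kappa(a\cup b)=a\cdot\kappa(b)$. So if $B$ is a module, Proposition \ref{formal} identifies this map with $\kappa$ for $M^*(1)_B$. That is an isomorphism by Theorem \ref{main}, applied over the square-zero extension $A\oplus B$.

The map is then an isomorphism for every bounded complex $B$. Taking $B=A$ gives the duality. Taking $B=D$ shows that $D$ is dualizable, that is, perfect. For modules $B$, the complex $D\Lt B$ lives in degrees $\ge0$ and $\RHom(D,B)$ lives in degrees $\ge-2$. This gives the amplitude. Base change is part of Proposition \ref{formal}.

For general $A$, perfectness follows from (P2). The other assertions concern perfect complexes, so they can be checked modulo $\pi$.
\end{proof}

\subsection{Iwasawa cohomology}
Put $\Lambda=A[[\Gamma]]=A[\Delta][[\gamma_1-1,\dots,\gamma_d-1]]$ and $I=(\gamma_1-1,\dots,\gamma_d-1)$. If $\pi$ is nilpotent, each quotient $Z^{-a}M^+/Z^bM^+$ is fixed by an open subgroup, hence killed by a power of $I$. Passing to limits, every family is a $\Lambda$-module.

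\begin{thm}\label{iwasawa}
For every family $M$ over $A$ the complex $\CC_\psi(M)$ is perfect over $\Lambda$, and $\kappa$ induces
\[\CC_\varphi(\Gamma,M)\cong\CC_\psi(M(\tau^{-1}))\Lt_\Lambda A.\]
\end{thm}
\begin{proof}
Let $M'=M\otimes_AA[\Delta]$, where $g\in\Delta$ acts by $g\otimes g^{-1}$, and $\varphi$ and the $\gamma_i$ act on the first factor. This is a family over $A[\Delta]$, and $m\mapsto\sum_g gm\otimes g^{-1}$ is an $A[\Delta]$-linear isomorphism $M\cong M'^\Delta$. The Koszul resolution of $\Lambda/I$ and the vanishing of higher $\Delta$-homology give
\begin{equation}\label{descent}
\CC_\psi(M)\Lt_\Lambda\Lambda/I\cong\mathcal K_\psi(M')[n],\qquad \CC_\psi(M)\Lt_\Lambda A\cong\mathcal K_\psi(M)[n].
\end{equation}
The second isomorphism and Theorem \ref{main} prove the last assertion.

For perfectness, assume first that $\pi$ is nilpotent. By Lemma \ref{est}(1), for large $a$ the lattice $M^\sharp=Z^{-a}M^+$ is $\psi$-stable and $\psi$ is locally nilpotent on $M/M^\sharp$. So $\CC_\psi(M)\simeq\CC_\psi(M^\sharp)$. The module $M^\sharp$ is a limit of modules killed by powers of $I$. Hence $\CC_\psi(M)$ is derived $I$-complete, that is, it is the derived limit of its base changes to the rings $\Lambda/((\gamma_1-1)^r,\dots,(\gamma_d-1)^r)$. For $r=1$ the base change is perfect, by \eqref{descent} and Theorems \ref{main} and \ref{duality}. Now apply (P1) and (P2).

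For general $A$, the perfect complexes attached to the quotients $A/\pi^r$ are compatible with base change, because this can be checked modulo $I$, where it follows from the same two theorems. Apply (P2) once more.
\end{proof}

\begin{rem}
The shift in Theorem \ref{main} cannot be removed for $d>1$. Indeed $\CC_\psi(\Gamma,M)$ has cohomology only in degrees $d-1,d,d+1$, whereas $H^0_\varphi(\Gamma,\bA_\OO)=\OO$. The theorem also shows that $H^{d-1}_\psi(\Gamma,\bA_\OO(\tau^{-1}))$ is free of rank one over $\OO$, generated by $(c,h)$. So the class in Theorem A is unique up to a unit of $\OO$. Our normalization depends on the coordinates $Y_l$, and that of $\mathrm{res}$ on the $\gamma_i$. We have not computed the unit by which $\mathrm{res}\circ\kappa$ differs from the invariant map of local class field theory.
\end{rem}

\begin{thebibliography}{Stacks}
\bibitem[AK]{AK} C.~Aribam, N.~Kwatra, \emph{Galois cohomology for Lubin--Tate $(\varphi_q,\Gamma_{LT})$-modules over coefficient rings}, arXiv:1908.03941.
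\bibitem[BR]{BR} L.~Berger, S.~Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, arXiv:2201.09688.
\bibitem[CC]{CC} F.~Cherbonnier, P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).
\bibitem[Co]{Co} P.~Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\mathrm{GL}_2(\mathbb Q_p)$}, Ast\'erisque 330 (2010).
\bibitem[EG]{EG} M.~Emerton, T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, arXiv:1908.07185.
\bibitem[H1]{H1} L.~Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France 126 (1998).
\bibitem[H2]{H2} L.~Herr, \emph{Une approche nouvelle de la dualit\'e locale de Tate}, Math. Ann. 320 (2001).
\bibitem[KS]{KS} G.~Kings, J.~Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, arXiv:1912.03657.
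\bibitem[KV]{KV} B.~Kupferer, O.~Venjakob, \emph{Herr-complexes in the Lubin--Tate setting}, arXiv:2006.07895.
\bibitem[Mu]{Mu} D.~Mumford, \emph{Bi-extensions of formal groups}, in: Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969.
\bibitem[Ph]{Ph} D.~Pham, \emph{Moduli stacks of Lubin--Tate $(\varphi,\Gamma)$-modules}, arXiv:2302.09534.
\bibitem[SS]{SS} M.~Schneider, R.~Steingart, \emph{Universal norms of partially de Rham $B$-pairs and perfectness in Lubin--Tate Iwasawa theory}, arXiv:2610.20445.
\bibitem[SV]{SV} P.~Schneider, O.~Venjakob, \emph{Coates--Wiles homomorphisms and Iwasawa cohomology for Lubin--Tate extensions}, arXiv:1511.04922.
\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[St]{St} R.~Steingart, \emph{Finiteness of analytic cohomology of Lubin--Tate $(\varphi_L,\Gamma_L)$-modules}, arXiv:2209.12527.
\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, in: Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.
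\end{thebibliography}
\end{document}
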